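\documentclass[12pt]{amsart}
\usepackage{amsthm,amsmath,amssymb}

\newtheorem*{CCT}{Combinatorial Characterization Theorem}
\newtheorem*{DCT}{Dynamical Characterization Theorem}
\newtheorem*{PC}{Primitive Corollary}
\newtheorem*{MC}{Morse Corollary}
\newtheorem*{DT}{Decision Theorem}
\newtheorem*{PTT}{Polynomial Time Theorem}

\def \s {\sigma}
\def \ZZ {\mathbb Z}
\def \OO {\mathcal O}
\def \nlni {\newline\noindent}
\def \rem {\smallskip\noindent{\bf Remark.} }

\title[Constant Length Substitution Systems]{A Characterization of All
Constant Length Substitution Systems up to Topological Conjugacy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 37B10; Secondary 11B85, 68R15}
\keywords{Morse minimal set, substitution, automatic system,
topologically conjugate, decidability}

\begin{document}

\begin{abstract}
We characterize the symbolic systems topologically conjugate to a given
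constant length substitution system, or to a given coding of one. The
system need not be minimal and may have periodic points. We show that
conjugacy, factoring and embedding are decidable for these systems, and
that for primitive substitutions with infinite minimal sets conjugacy is
decidable in polynomial time.
\end{abstract}

\maketitle

\section*{Introduction}

Iterating the substitution $\mu(0):=01$, $\mu(1):=10$ produces the
{\em Morse sequence}
$$0110\ 1001\ 1001\ 0110 \dots$$
and with it the {\em Morse minimal set} $M$. Iterating $0\mapsto000$,
$1\mapsto101$ produces the {\em Cantor sequence}
$$101\ 000\ 101\ 000\ 000\ 000\ 101\ 000\ 101 \dots$$
and a system that is not minimal.

E. M. Coven, M. Keane and M. LeMasurier \cite{CKL08} characterized the
systems topologically conjugate to $M$: their points are concatenations
of four blocks of length $2^k$, laid out in a pattern dictated by $M$,
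two specified blocks being different. With A. Dykstra \cite{CDKL14} they
extended this to the infinite minimal sets of all primitive substitutions
of constant length. Algorithms that decide conjugacy of two such sets were
given in \cite{CQY16} and \cite{CDK17}, and F. Durand and J. Leroy
\cite{DL22} decided conjugacy and factoring for all minimal substitution
systems, of constant length or not. Each of these results assumes
minimality, so none applies to the second example. The recent paper
\cite{Ba26} describes the conjugacy question as explored only in the
minimal case.

In this article we remove that assumption for constant length. We give a
characterization in the form of \cite{CKL08} that holds for every
substitution of constant length and every coding, and we use the same
method to decide conjugacy, factoring and embedding. The primitive case
improves too. The unique decomposition hypothesis of \cite{CDKL14} can be
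dropped, and conjugacy can be decided in polynomial time. Substitutions of
nonconstant length are not treated.

A {\em symbolic system} is a nonempty closed subset $X$ of some $A^\ZZ$,
$A$ finite, with $\s(X)=X$, where $\s$ is the left shift. A {\em block
map} is a continuous shift-commuting map between symbolic systems, or
equivalently a map given by a local rule. A {\em factor map}, an {\em
embedding} and a {\em conjugacy} are block maps that are respectively
onto, one-to-one, and both. We write $x_{[i,j]}$ for $x_i\dots x_j$, and
call $c(x):=x_{[-1,1]}$ the {\em center} of $x$.

A {\em substitution of length} $r\ge2$ is any map $\theta:A\to A^r$. It
acts on blocks and on $A^\ZZ$ by concatenation, with $\theta(u_0)$
starting at place $0$, so that $\theta\s=\s^r\theta$. It is {\em
primitive} if for some $n$ every letter appears in every $\theta^n(a)$.
Put $H_d:=\s^d\theta$ for $0\le d<r$. A {\em $\theta$-system} is a
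symbolic system $U$ such that
$$U=H_0(U)\cup H_1(U)\cup\dots\cup H_{r-1}(U).$$
The standard example is $X_\theta$, the set of points each of whose blocks
appears in some $\theta^n(a)$. The orbit closure of a fixed point of
$\theta$ is another. A $\theta$-system is also a $\theta^k$-system for
every $k\ge1$. If $\theta$ and $\zeta$ have the same length and disjoint
alphabets, then the union of a $\theta$-system and a $\zeta$-system is a
system for the combined substitution.

An {\em automatic system of base} $r$ is the image $X=\pi(U)$ of a
$\theta$-system under a {\em coding}, i.e.\ a letter-to-letter map $\pi$.
Let $W$ be the set of $3$-blocks of $U$. The blocks of $U$ are the
subblocks of the $\theta^n(w)$, $w\in W$, $n\ge0$. Thus $X$ is specified
by the finite data $(\theta,W,\pi)$, and this is the input to our
algorithms. For $U=X_\theta$ the set $W$ can be computed from $\theta$, as
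we note at the end of the next section.

\section*{Combinatorial Characterizations}

In this section we find finitely many orbits in a $\theta$-system $U$ that
determine, up to equality, every relation on $U$ defined by a local rule.

An {\em inflation of order} $n$ is a map
$$G=H_{d_0}H_{d_1}\cdots H_{d_{n-1}}=\s^e\theta^n,
\qquad e=\sum d_ir^i,\quad 0\le e<r^n.$$
It has the following property.
\begin{equation}\tag{$*$}
u_{[-m,m]}=v_{[-m,m]}\ \Longrightarrow\
(Gu)_{[-mr^n,\,mr^n]}=(Gv)_{[-mr^n,\,mr^n]}.
\end{equation}
In particular $G$ acts on $3$-blocks by $G(c(u)):=c(Gu)$. Suppose that
$n\ge1$ and $G(w)=w$. Then by $(*)$, $G$ is a contraction of the set of
points with center $w$. So it has exactly one fixed point with center $w$,
and $G^ku$ converges to this point whenever $c(u)=w$. If $w\in W$, the
fixed point is in $U$.

Put
$$N:=|W|^2\,2^{|W|^2}.$$
A {\em test point} of $U$ is a point of $U$ fixed by an inflation of order
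$p$, where $1\le p\le N$. The set $F$ of test points is finite, and can be
listed by listing the pairs $(G,w)$. Let $\OO$ be the union of the shift
orbits of the test points. If $u=GH_du$, then $H_du$ is fixed by $H_dG$.
Hence $\theta$, and so every inflation, maps $\OO$ into $\OO$.

A set $Z\subseteq U\times U$ is a {\em local relation of radius} $R$ if
there is a set $E$ of pairs of $(2R+1)$-blocks such that
$$Z=\{(u,v)\in U\times U:\ (u_{[i-R,i+R]},v_{[i-R,i+R]})\in E
\text{ for all } i\in\ZZ\}.$$

\begin{CCT}
Every local relation $Z$ on a $\theta$-system $U$ is the closure of
$Z\cap(\OO\times\OO)$. In particular $\OO$ is dense in $U$, and two local
relations are equal if and only if they agree on $\OO\times\OO$.
\end{CCT}

\begin{proof}
Local relations are closed. Let $Z$ have radius $R$ and let $(u,v)\in Z$.
Choose points $u^n,v^n\in U$ and digits $d_n,d'_n$ with
$$u^0=u,\quad u^n=H_{d_n}u^{n+1},\qquad
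v^0=v,\quad v^n=H_{d'_n}v^{n+1}.$$
Put $G_n:=H_{d_0}\cdots H_{d_{n-1}}$,
$G'_n:=H_{d'_0}\cdots H_{d'_{n-1}}$, and
$$Z_n:=\{(x,y)\in U\times U:\ (G_nx,G'_ny)\in Z\}.$$
This set is closed and contains $(u^n,v^n)$.

(1) {\em If $r^n\ge2R$, then $Z_n$ is a local relation of radius $1$.}
Write $G_n=\s^e\theta^n$ and $G'_n=\s^{e'}\theta^n$, where by symmetry we
may assume $e\le e'$. The condition that $Z$ imposes on $(G_nx,G'_ny)$ at
place $t$ involves only
$$(\theta^nx)_{[t+e-R,\,t+e+R]}\quad\text{and}\quad
(\theta^ny)_{[t+e'-R,\,t+e'+R]}.$$
Assign $t$ to the integer $i$ for which $r^n(i-1)\le t+e-R<r^ni$. Since
$e'-e<r^n$ and $2R\le r^n$, we have $t+e'+R<r^n(i+2)$. So the conditions
at all the places assigned to $i$ amount to one condition on
$(x_{[i-1,i+1]},y_{[i-1,i+1]})$. It is the same condition for every $i$,
because adding $1$ to $i$ adds $r^n$ to the assigned places.

(2) There are at most $2^{|W|^2}$ local relations of radius $1$. So once
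$r^n\ge 2R$, the triple
$$(Z_n,\ c(u^n),\ c(v^n))$$
takes at most $N$ values. Therefore there are arbitrarily large $n$ such
that the triples at $n$ and $n+p$ are equal for some $p$, $1\le p\le N$.
For such $n$ and $p$ let
$$G:=H_{d_n}\cdots H_{d_{n+p-1}},\qquad
G':=H_{d'_n}\cdots H_{d'_{n+p-1}}.$$
The map $G\times G'$ sends $Z_{n+p}$ into $Z_n$, hence $Z_n$ into itself.
Since $u^n=Gu^{n+p}$ and $c(u^n)=c(u^{n+p})$, $G$ fixes $c(u^n)$. Likewise
$G'$ fixes $c(v^n)$. So the iterates of $(u^n,v^n)$ under $G\times G'$
converge to a pair $(x,y)\in Z_n$ of test points with $c(x)=c(u^n)$ and
$c(y)=c(v^n)$.

Now $(G_nx,G'_ny)$ belongs to $Z\cap(\OO\times\OO)$, and by $(*)$ it
agrees with $(u,v)$ on $[-r^n,r^n]$. This proves the first statement.
Taking $Z=U\times U$ shows that $\OO$ is dense.
\end{proof}

\rem Shrinking the radius of a local rule by desubstituting, as in (1), is
an idea of B. Host and F. Parreau \cite{HP89}, developed for block maps in
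\cite{ST15}, \cite{CDK17} and \cite{DL22}. Points fixed by some
$\s^e\theta^p$ are called quasi-fixed. E. Krawczyk \cite{Kr24} proved,
without minimality, that their images are exactly the automatic sequences
in a factor of $X_\theta$. What the theorem adds is a bound $N$ on the
order that depends on neither the relation nor its radius.

\rem Here is how to compute $W$ when $U=X_\theta$. Start with the letters,
and repeatedly add the subblocks of length at most $3$ of the
$\theta$-images of the blocks already found. This yields the set $L_0$ of
$3$-blocks appearing in some $\theta^n(a)$. The sets
$L_{n+1}:=\bigcup_dH_d(L_n)$ decrease and contain $W$. A member of $L_n$
is the middle of a $(2r^n+1)$-block appearing in some $\theta^m(a)$. So by
compactness the $L_n$ stabilize at $W$.

\section*{Dynamical Characterizations}

In this section we characterize an arbitrary automatic system up to
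topological conjugacy. Given an $r^k$-block $C_{ab}$, over any alphabet,
for each $2$-block $ab$ of $U$, put
$$C(u):=\dots C_{u_{-1}u_0}\,.\,C_{u_0u_1}C_{u_1u_2}\dots\qquad(u\in U),$$
with $C_{u_0u_1}$ starting at place $0$.

\begin{DCT}
Let $\theta$ be any substitution of length $r$, let $U$ be a
$\theta$-system, and let $\pi$ be a coding. A symbolic system $Y$ is
topologically conjugate to $X=\pi(U)$ if and only if there exist $k\ge0$
and $r^k$-blocks $C_{ab}$ such that
\nlni (i) $Y=\{\s^jC(u):u\in U,\ j\in\ZZ\}$,
\nlni (ii) for each of the finitely many pairs $u,v$ of test points of
$U$,
$$\{j\in\ZZ: C(u)=\s^jC(v)\}=
\{j\in\ZZ:\pi\theta^k(u)=\s^j\pi\theta^k(v)\}.$$
\end{DCT}

\begin{proof}
Given $k$, write $q:=r^k$ and $D:=\pi\theta^k$. Then $C\s=\s^qC$ and
$D\s=\s^qD$, and $X$ is the union of the sets $\s^jD(U)$, $0\le j<q$.

(1) Let $f:X\to Y$ be a conjugacy. After composing it with a power of
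$\s$, we may assume that it has a local rule $\varphi$ with no memory and
with anticipation $r^k$ for some $k$. Let $C_{ab}$ be the $r^k$-block
$\varphi(\pi\theta^k(ab))$. Then $C=fD$. Condition (i) holds because $f$
is onto, and (ii) holds because $f$ is one-to-one.

(2) Conversely, assume (i) and (ii). For each $j\in\ZZ$ the sets
$$\{(u,v):C(u)=\s^jC(v)\}\quad\text{and}\quad\{(u,v):D(u)=\s^jD(v)\}$$
are local relations on $U$. The pair $(\s^mu,\s^nv)$ is in the first if
and only if $C(u)=\s^{j+q(n-m)}C(v)$, and the same is true of the second
with $D$ in place of $C$. So by (ii) the two relations agree on
$\OO\times\OO$. By the Combinatorial Characterization Theorem they are
equal.

It follows that the maps
$$(u,j)\mapsto\s^jD(u),\qquad (u,j)\mapsto\s^jC(u)$$
identify the same pairs of points of the compact space
$U\times\{0,\dots,q-1\}$. They are continuous, and they are onto $X$ and
$Y$ respectively. Hence $f(\s^jD(u)):=\s^jC(u)$ defines a homeomorphism of
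$X$ onto $Y$. The formula remains valid for all $j\in\ZZ$, so $f$ commutes
with $\s$.
\end{proof}

For primitive substitutions, (ii) can be replaced by a condition that does
not mention shifts. We use two known facts about a primitive $\theta$ of
length $r$ whose minimal set $X_\theta$ is infinite. By the
recognizability theorem of B. Moss\'e (\cite{Mo92}, \cite{Mo96}), the map
$(u,j)\mapsto\s^j\theta^k(u)$ is a homeomorphism of
$X_\theta\times\{0,\dots,r^k-1\}$ onto $X_\theta$. By a theorem of
C.~M\"ullner and R. Yassawi \cite{MY21}, every infinite symbolic factor of
$X_\theta$ is conjugate to $X_\eta$ for some primitive $\eta$ whose length
is a power of $r$.

\begin{PC}
Let $\theta$ be primitive of length $r$, with $U=X_\theta$ infinite. A
symbolic system $Y$ is topologically conjugate to $X_\theta$ if and only
if there exist $k\ge0$ and $r^k$-blocks $C_{ab}$ such that (i) holds and
$C$ is one-to-one on $X_\theta$. In that case
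$\s^j\theta^k(u)\mapsto\s^jC(u)$ is a conjugacy.
\end{PC}

\begin{proof}
(1) The map $C=f\theta^k$ constructed in the last proof is one-to-one, by
Moss\'e's theorem.

(2) Conversely, by Moss\'e's theorem $f(\s^j\theta^k(u)):=\s^jC(u)$
defines a factor map onto $Y$. Since $C$ is one-to-one, $Y$ is infinite,
so it is conjugate to some $X_\eta$ as above. Moss\'e's theorem for $\eta$
gives a continuous map $\kappa:Y\to\ZZ/r^k\ZZ$ with $\kappa\s=\kappa+1$.
The function $\s^j\theta^k(u)\mapsto\kappa(\s^jC(u))-j$ is continuous and
shift-invariant on the minimal set $X_\theta$, hence constant. So if
$\s^jC(u)=\s^{j'}C(v)$ with $0\le j,j'<r^k$, then $j=j'$, and therefore
$u=v$. Thus $f$ is one-to-one.
\end{proof}

\rem Theorem 1 of \cite{CDKL14} requires that each point of $Y$ be a
concatenation of the blocks in exactly one way. The corollary shows that
this follows from the injectivity of $C$. It does not follow without
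minimality. Write $\bar a:=1-a$, and let $U$ consist of two copies of $M$
on disjoint alphabets. Take $C_{ab}:=a\bar a$ on the first copy and
$C_{ab}:=\bar ab$ on the second, both over $\{0,1\}$. Then $C$ is $\mu$ on
one copy and $\s\mu$ on the other. It is one-to-one, but $Y=M$ is not
conjugate to $U$.

\begin{MC}
Let $C_{00},C_{01},C_{10},C_{11}$ be $2^k$-blocks, and define $Y$ by (i)
with $U=M$. Then $\s^j\mu^k(u)\mapsto\s^jC(u)$ is a conjugacy of $M$ onto
$Y$ if and only if $C_{01}\ne C_{10}$ or $C_{00}\ne C_{11}$. Every
symbolic system conjugate to $M$ is obtained in this way, and can be
obtained with $C_{01}\ne C_{10}$.
\end{MC}

\begin{proof}
If $C_{01}=C_{10}$ and $C_{00}=C_{11}$, then $C(u)=C(\bar u)$, and the map
is not one-to-one. Otherwise consider $C':=C\mu^2$, which defines the same
$Y$ and the same map. Its blocks have length $2^{k+2}$ and are
$$C'_{ab}=C_{a\bar a}\,C_{\bar a\bar a}\,C_{\bar aa}\,C_{ab}.$$
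The first half of $C'_{ab}$ is $C_{01}C_{11}$ if $a=0$ and $C_{10}C_{00}$
if $a=1$, so it determines $a$. Thus $C'$ is one-to-one and
$C'_{01}\ne C'_{10}$. Now apply the Primitive Corollary.
\end{proof}

\rem This contains the Morse theorem of \cite{CKL08}, where our
$C_{01},C_{10},C_{00},C_{11}$ are called $C_0,C_1,C_0',C_1'$.

\section*{Deciding conjugacy of automatic systems}

In this section both systems are automatic, and the test points give an
algorithm.

\begin{DT}
There is an algorithm that, given automatic systems $X$ and $Y$ of any
bases, decides
\nlni (a) whether $X$ and $Y$ are topologically conjugate,
\nlni (b) whether $Y$ is a factor of $X$,
\nlni (c) whether $X$ embeds in $Y$.
\nlni In particular these questions are decidable for $X_\theta$ and
$X_\zeta$, where $\theta$ and $\zeta$ are arbitrary substitutions of
constant length.
\end{DT}

The proof uses the following terminology and results from automata theory.
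A one-sided sequence is {\em $r$-automatic} if a finite automaton computes
its $i$th term from the base $r$ digits of $i$. A two-sided sequence $x$
is $r$-automatic if $(x_i)_{i\ge0}$ and $(x_{-1-i})_{i\ge0}$ are. Fixed
points of substitutions of length $r$ are $r$-automatic, block maps
preserve the property, and an automaton in base $r^p$ can be converted
effectively to one in base $r$; see \cite{AS03}.

The {\em B\"uchi--Bruy\`ere theorem} \cite{BHMV94} gives an algorithm
that, from automata for finitely many $r$-automatic sequences, decides any
first-order sentence built from integer variables, $+$, $<$, and the
predicates ``$x_i=a$'' for those sequences $x$. (It is usually stated for
natural numbers; write each integer as a difference of two.)

The {\em finitary Cobham theorem} of J. Byszewski, J. Konieczny and
Krawczyk \cite{BKK21} concerns bases $r$ and $s$ that are {\em
independent}, i.e.\ have no common power other than $1$. It implies that,
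given a one-sided $r$-automatic sequence and a one-sided $s$-automatic
sequence, there are finitely many eventually periodic sequences whose
blocks include all the blocks common to the two. Here and below, a
two-sided sequence is {\em eventually periodic} if both of its halves are.

\begin{proof}
Let $X=\pi(U)$ and $Y=\rho(V)$, where $U$ is a $\theta$-system, $V$ is a
$\zeta$-system, and $\theta$ and $\zeta$ have lengths $r$ and $s$.

(1) {\em Test points are automatic.} Let $u=\s^e\theta^pu$ with
$0\le e<q:=r^p$. For $0\le t<q$, the block $u_{[qi+t,\,qi+t+2]}$ is the
$3$-block starting at place $t+e$ of $\theta^p(u_{[i,i+2]})$. This is the
transition rule of an automaton whose states are $3$-blocks. Started at
$u_{[0,2]}$ and reading the base $q$ digits of $i\ge0$, most significant
first, it computes $u_i$. Started at $u_{[-1,1]}$, with each digit $t$
replaced by $q-1-t$, it computes $u_{-1-i}$.

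(2) {\em Bases with a common power.} Passing to powers of $\theta$ and
$\zeta$, assume that $r=s$. Make the alphabets of $U$ and $V$ disjoint,
and let $F$ be the set of test points of $U\cup V$.

Let $f:X\to Y$ be a block map. Then
$$Z:=\{(u,v)\in U\times V: f\pi(u)=\rho(v)\}$$
is a local relation on $U\cup V$ whose first projection is all of $U$. By
the Combinatorial Characterization Theorem, the first projection of
$Z\cap(\OO\times\OO)$ is dense in $U$. It is also a union of orbits of
test points. Hence there are distinct points $u^1,\dots,u^m\in F\cap U$,
points $v^1,\dots,v^m\in F\cap V$, and integers $n_1,\dots,n_m$ such that,
with
$$x^\ell:=\pi(u^\ell),\qquad y^\ell:=\s^{n_\ell}\rho(v^\ell),$$
the union of the orbits of the $x^\ell$ is dense in $X$, and
$f(x^\ell)=y^\ell$ for every $\ell$.

There are only finitely many lists $(u^\ell,v^\ell)_{\ell\le m}$ with
distinct $u^\ell$, and they can be enumerated without knowing $f$. For
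each list consider the following statements, with $n_1,\dots,n_m$ as free
variables.
\begin{itemize}
\item[(A)] Every block of every $\pi(u)$, $u\in F\cap U$, appears in some
$x^\ell$.
\item[(A$'$)] Every block of every $\rho(v)$, $v\in F\cap V$, appears in
some $y^\ell$.
\item[(B)] There exists $R\ge0$ such that for all $\ell,\ell',i,j$,
$$x^\ell_{[i-R,i+R]}=x^{\ell'}_{[j-R,j+R]}\ \Longrightarrow\
y^\ell_i=y^{\ell'}_j.$$
\item[(B$'$)] The same as (B), with $x$ and $y$ interchanged.
\end{itemize}
Since $\OO$ is dense, (A) says that the union of the orbits of the
$x^\ell$ is dense in $X$, and (A$'$) says the same of the $y^\ell$ in $Y$.
We have just seen that every block map gives a list and integers for which
(A) and (B) hold. Conversely, if they hold, then (B) defines a local rule
on all the $(2R+1)$-blocks of $X$. Its block map $f$ sends $x^\ell$ to
$y^\ell$, so $f(X)$ is the union of the orbit closures of the $y^\ell$,
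and lies in $Y$.

Thus $f$ is onto if and only if (A$'$) holds. If $f$ is one-to-one, its
inverse is a block map on $f(X)$, and (B$'$) holds. If (B$'$) holds, it
defines a block map $g$ on $f(X)$ such that $gf$ is the identity on a
dense set, and $f$ is one-to-one.

So a factor map exists if and only if, for some list, there exist
$n_1,\dots,n_m$ satisfying (A), (B) and (A$'$). For an embedding we need
(A), (B) and (B$'$), and for a conjugacy all four. Each of these is a
first-order sentence about the sequences $\pi(u)$ and $\rho(v)$, with $u$
and $v$ test points. By (1) and the B\"uchi--Bruy\`ere theorem, it can be
decided.

(3) {\em Independent bases.} Call a symbolic system {\em elementary} if it
is a finite union of orbit closures of eventually periodic sequences. This
property is invariant under conjugacy, and all the points of such a system
are eventually periodic. We claim that $f(X)$ is elementary for every
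block map $f:X\to Y$.

Choose $k$ large, and extend $\zeta^k$ to a new letter $\#$ whose image is
an $s^k$-block beginning with $\#$ and containing all the $3$-blocks of
$V$. The one-sided fixed point beginning with $\#$ contains all the blocks
of $V$. Coding it gives a one-sided $s$-automatic sequence containing all
the blocks of $Y$.

Now let $u$ be a test point of $U$. The point $z:=f\pi(u)$ is
$r$-automatic and belongs to $Y$. By the finitary Cobham theorem, some
eventually periodic sequence contains $z_{[0,n]}$ for infinitely many $n$.
So the right half of $z$ is the right half of a point in the orbit closure
of that sequence, and is eventually periodic. Reversing all sequences and
substitutions shows the same for the left half. The orbit closures of
these finitely many points $z$ cover $f(X)$, and the claim follows.

So the answers to (a) and (c) are negative unless $X$ is elementary, and
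the answer to (b) is negative unless $Y$ is elementary. An automatic
system is elementary if and only if the coded test points are eventually
periodic, which is a first-order statement. When it is true, we can find
by trial, for each coded test point $z$, integers $m,q\ge1$ such that $z$
has period $q$ on each of the half-lines $i\ge m$ and $i<-m$.

It remains to present the orbit closure of such a $z$ in a prescribed base
$b$. Identify two integers if they lie in the same one of these half-lines
and are congruent modulo $q$. There are finitely many classes $[i]$. Each
map $i\mapsto bi+d$, $0\le d<b$, sends each half-line into itself, so
$$[i]\mapsto[bi]\,[bi+1]\dots[bi+b-1]$$
is a well-defined substitution. It fixes the sequence $([i])_{i\in\ZZ}$,
whose $3$-blocks can be listed and of which $z$ is a coding. Taking the
union over $z$, with disjoint alphabets, we present the elementary system
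in the base of the other system. Now (2) applies.
\end{proof}

\rem First-order logic was applied to the blocks of automatic sequences by
I. Fagnot \cite{Fa97}. As observed in \cite{DL22}, her work decides,
without minimality, whether a {\em given} local rule defines a factor map.
The test points make it possible to quantify over {\em all} local rules.

\section*{Deciding conjugacy of substitution minimal sets}

The algorithm above is far from efficient. In this section we show that
for primitive substitutions a much shorter list of points suffices. A
substitution is given by writing out the images of its letters.

\begin{PTT}
There is a polynomial time algorithm that, given primitive substitutions
$\theta$ and $\zeta$ of constant lengths, with $X_\theta$ and $X_\zeta$
infinite, decides whether $X_\theta$ and $X_\zeta$ are topologically
conjugate. It also lists local rules for all the conjugacies, up to
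composition with powers of the shift.
\end{PTT}

\begin{proof}
Let $\theta$ and $\zeta$ have alphabets $A$ and $B$ and lengths $r$ and
$s$. An elementary minimal set is finite, so by part (3) of the last proof
there is no conjugacy if $r$ and $s$ are independent. Otherwise
$r=b^\alpha$ and $s=b^\beta$ for some integer $b\ge2$, which can be found
by trial.

Identifying letters with equal images preserves the length, primitivity
and the conjugacy class \cite{BDM04}. Doing this repeatedly, we may assume
that $\theta$ and $\zeta$ are one-to-one on letters. Then so are their
powers. By primitivity, the set $W$ of $3$-blocks of $X_\theta$ is
obtained by closing any one $3$-block of some $\theta^2(a)$ under the maps
$H_d$.

(1) {\em A short list of points.} A {\em branch pair} is a pair of points
$x,x'\in X_\theta$ with $x_0\ne x'_0$ and $x_i=x'_i$ for all $i>0$. Since
$X_\theta$ is infinite, it has arbitrarily long blocks with two left
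extensions, and so by compactness it has a branch pair.

Let $Q$ be the set of pairs $(w,w')\in W\times W$ with different middle
letters and equal last letters. For such a pair let $d$ be the last place
at which the $\theta$-images of the middle letters differ, and put
$\gamma(w,w'):=(H_dw,H_dw')$. Then $\gamma$ maps $Q$ into $Q$. If $(w,w')$
is $\gamma$-periodic, with least period $p$, then composing the maps $H_d$
around its cycle gives an inflation $G$ of order $p$ that fixes $w$. Call
the fixed point of $G$ with center $w$ a {\em candidate}. There are at
most $|W|^2$ candidates. Each is described by its center and at most
$|W|^2$ digits, and these descriptions are found in polynomial time.

We claim that the first member of every branch pair $(x,x')$ is a
candidate. By Moss\'e's theorem the sets $H_d(X_\theta)$ form a clopen
partition that $\s$ permutes cyclically. Since $x$ and $x'$ are
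asymptotic, they lie in the same set, say $x=H_dz$ and $x'=H_dz'$. Then
$d$ is the last place at which $\theta(z)$ and $\theta(z')$ differ. As
$\theta$ is one-to-one, $(z,z')$ is a branch pair, and
$\gamma(c(z),c(z'))=(c(x),c(x'))$.

This step can be repeated indefinitely. So the pair of centers of any
branch pair lies in every $\gamma^n(Q)$, and is therefore periodic. Let
$p$ and $G$ be the period and the inflation of $(c(x),c(x'))$. Since
$\gamma$ is one-to-one on its periodic points, repeating the step $np$
times goes backwards around the cycle $n$ times. This gives $x=G^nz$ for
some $z$ with $c(z)=c(x)$. By $(*)$, letting $n\to\infty$, $x$ is the
fixed point of $G$ with center $c(x)$. This proves the claim.

Define the candidates of $X_\zeta$ in the same way. A conjugacy sends a
branch pair to two different points that agree from some place on. So
after composition with a power of $\s$ it sends a branch pair to a branch
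pair, and hence a candidate to a candidate.

(2) {\em Radius two.} Let $x\in X_\theta$ and $y\in X_\zeta$ be
candidates, and put
$$J:=\{(x_{[i-2,i+2]},\,y_{[i-2,i+2]}):i\in\ZZ\}.$$
We show that some conjugacy sends $x$ to $y$ if and only if, among the
pairs in $J$, each of the two blocks determines the middle letter of the
other. If this condition holds, then $J$ gives two local rules. They
define mutually inverse block maps, because the orbits of $x$ and $y$ are
dense.

Conversely, let $f$ be a conjugacy with $f(x)=y$, whose local rule has
memory and anticipation $R$. Taking powers of the inflations that fix $x$
and $y$, write
$$x=\s^e\theta^mx,\quad y=\s^{e'}\zeta^{m'}y,\qquad
q:=r^m=s^{m'}\ge R,\quad 0\le e,e'<q.$$
The block $\zeta^{m'}(y_i)$ is the $q$-block of $y$ starting at $qi-e'$.
It is therefore the image under the local rule of
$$(\theta^mx)_{[qi+e-e'-R,\ qi+q-1+e-e'+R]}.$$
This is a subblock of $\theta^m(x_{[i-2,i+2]})$, in a position that does
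not depend on $i$. Since $\zeta^{m'}$ is one-to-one, $x_{[i-2,i+2]}$
determines $y_i$. The same argument applies to $f^{-1}$.

(3) {\em Computing $J$.} The number $q$ may be exponentially large, so we
work one base $b$ digit at a time. Cut each $\theta(a)$ into $b$ equal
pieces, cut each piece into $b$ equal pieces, and so on, regarding the
pieces as letters. This factors $\theta$ as
$\theta_0\theta_1\cdots\theta_{\alpha-1}$, where each $\theta_t$ sends
letters to $b$-blocks and each alphabet has at most $r|A|$ letters. If
$d=\sum d_tb^t$ in base $b$, then
$$H_d=(\s^{d_0}\theta_0)(\s^{d_1}\theta_1)\cdots
(\s^{d_{\alpha-1}}\theta_{\alpha-1}).$$
Call the factors on the right {\em steps}, and treat $\zeta$ likewise.

If $x$ and $y$ come from cycles of lengths $p$ and $p'$, then each is
fixed by a known composition of $P:=\alpha\beta pp'$ steps. So there are
sequences $x^n,y^n$, indexed by $n\in\ZZ/P\ZZ$, with $x^0=x$ and $y^0=y$,
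such that known steps send $x^{n+1}$ to $x^n$ and $y^{n+1}$ to $y^n$. Put
$$K(n,i):=(n,\ x^n_{[i-2,i+2]},\ y^n_{[i-2,i+2]}).$$
For $0\le t,d<b$, the interval $[bi+t+d-2,\ bi+t+d+2]$ is contained in
$[b(i-2),\ b(i+3)-1]$. Hence $K(n,bi+t)$ is computed from $t$ and
$K(n+1,i)$ by a rule that does not involve $i$. This rule defines a
directed graph on all triples consisting of a residue $n$ and two
$5$-blocks over the alphabets of $x^n$ and $y^n$. The graph has at most
$P(r|A|)^5(s|B|)^5$ vertices, with $b$ arcs leaving each.

Every integer can be reached from $0$ or $-1$ by maps $i\mapsto bi+t$. The
number of maps can be taken to be a multiple of $P$, since $t=0$ fixes $0$
and $t=b-1$ fixes $-1$. So $J$ is given by the vertices with first entry
$0$ that can be reached from $K(0,0)$ or $K(0,-1)$.

These two starting vertices are read off from $x_{[-3,3]}$ and
$y_{[-3,3]}$. As in $(*)$, the input of a step on $[-m,m]$ determines its
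output on $[-bm,bm]$. So the two blocks are found by starting with the
centers and going twice around the $P$ steps, keeping only the places in
$[-3,3]$. A graph search now finds $J$ in polynomial time. The algorithm
does this for every pair of candidates and applies the test in (2).
\end{proof}

\rem Asymptotic pairs were used to control automorphisms in \cite{CQY16}
and \cite{DDMP16}, and the action of a substitution on them was studied by
M. Barge and B. Diamond \cite{BD01}. The argument in (2) is a pointed form
of the three-block theorem of \cite{CDKL14} and \cite{CDK17}. The
procedure of \cite{CDK17} runs through all the codings of the $3$-blocks,
of which there are exponentially many. Here the local rule is computed
from a pair of points instead. We know of no earlier polynomial bound.

\rem Extending the theorem to nonprimitive substitutions would give a
polynomial time algorithm for graph isomorphism, by an encoding like the
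one V. Salo and I. T\"orm\"a \cite{ST14} use for countable sofic shifts.
Given a directed graph without loops or multiple arcs, let
$\theta(a):=aa$ for each vertex $a$, and $\theta(e):=ab$ for each arc $e$
from $a$ to $b$. Then $X_\theta$ consists of one constant sequence for
each vertex and one orbit $\dots aaabbb\dots$ for each arc. Two such
systems are topologically conjugate if and only if the graphs are
isomorphic.

\end{document}
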